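\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\br{{\bf r}}
\def\Det{{\rm Det}}
\def\Prob{{\rm Prob}}

\begin{document}

\title{Exact metal-insulator transition in a three-dimensional random gap model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a layered two-band semiconductor with an independent random gap on each site turns from an insulator into a metal as the disorder grows. A statistical shear symmetry gives the zero-energy Kubo conductivity along the layers, at any disorder strength, as $\sigma=(2e^2/h)a^2\nu$. Here $a$ is the hopping range and $\nu$ is the fraction of positive Lyapunov exponents. The conductivity is nonzero exactly when the free energy $\gamma$ of a directed polymer is positive. The transition is continuous, and $\sigma$ is at least of order $\gamma^3$ up to logarithms. For large $a$ the conductivity exponent is 1, up to logarithms, outside a critical window that is exponentially narrow in $a^2$.
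\end{abstract}

\maketitle

\section{Introduction}

Sufficient doping makes a semiconductor metallic. In Si:P the low-temperature conductivity sets in continuously at a critical concentration, with reported exponents between $1/2$ and $1$ \cite{rosenbaum,stupp}. Ziegler \cite{ziegler} described this by a chiral two-band Hamiltonian whose gap fluctuates in space. He obtained an insulator at weak disorder, a metal at strong disorder, and the exponent 1. The calculation rests on the self-consistent Born approximation and an expansion around it, and neither step is controlled.

Rigorous results in three dimensions concern one phase at a time. Localization is established at strong disorder \cite{am}. Recent preprints on the Anderson model report absolutely continuous spectrum \cite{openai} and, building on this, a positive conductivity \cite{gao} at small disorder. They do not reach the critical point. For chiral models the closest work is numerical: Xiao et al.\ \cite{xiao} related a weak topological index to the number of positive Lyapunov exponents and found a phase that conducts in one direction only.

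Here we control the conductivity of a three-dimensional random gap model on both sides of its critical point. The zero-energy wave equation of the model is the transfer equation of a directed polymer, and the hopping is chosen such that the statistical tilt symmetry of directed polymers \cite{svbo} holds exactly. We show that this symmetry determines the Kubo conductivity, Eq.~(\ref{main}). We then prove that there is a single transition, Eqs.~(\ref{ins}) and (\ref{metal}), that it is continuous, Eq.~(\ref{cont}), and that the exponent 1 holds in a definite regime, Eq.~(\ref{linear}). The kinetic term differs from that of Ref.~\cite{ziegler}, for a reason given in Sect.~\ref{sect:model}. We know of no earlier three-dimensional tight-binding model for which such a description of the transition has been proved.

\section{Model and symmetries}
\label{sect:model}

We stack square lattices at unit distance. Layer $n$ is $\mathbb Z^2+b_n$, with independent offsets $b_n$ uniform in $[0,1)^2$. A site $\br=(x,n)$ with $x=j+b_n$ has the label $(j,n)\in\mathbb Z^3$. Hopping between adjacent layers is Gaussian, with range $a\ge1$:
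\begin{equation}
B_{(x,n+1),(y,n)}=t\,\phi_1(x-y),\qquad \phi_p(x)=\frac{e^{-x^2/2pa^2}}{2\pi pa^2}.
\end{equation}
All other elements of $B$ vanish. The Hamiltonian is
\begin{equation}
H=h_1\sigma_1+h_3\sigma_3,\qquad h_1=\tfrac i2(B-B^\dagger),\qquad h_3=M-\tfrac12(B+B^\dagger),
\end{equation}
where $M$ is diagonal with independent entries uniform in $[m-W,m+W]$, and $0<W<m$. The averaged Hamiltonian has, at small wavevectors, $h_1\approx tk_3$ and $h_3\approx\Delta+t(a^2k_\perp^2+k_3^2)/2$, with average gap $\Delta=m-t$.

Poisson summation gives, for $p,p'\ge1/2$ and $y$ running over any layer,
\begin{equation}
e^{-\epsilon}\le\sum_y\frac{\phi_p(x-y)\phi_{p'}(y-x')}{\phi_{p+p'}(x-x')}\le e^{\epsilon},
\qquad \epsilon=5e^{-\pi^2a^2/2}<0.04 .
\label{ck}
\end{equation}
It also gives $\|B\|\le te^\epsilon$. For $m-W>te^\epsilon$ the spectrum therefore has a gap, whatever the offsets are.

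$H$ anticommutes with $\sigma_2$. In the eigenbasis of $\sigma_2$,
\begin{equation}
H=\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix},\qquad D=h_3+ih_1=M-B .
\end{equation}
The second symmetry is statistical: the shear $(x,n)\to(x+nu,n)$ leaves the distribution of sites and gaps unchanged for every $u\in\mathbb R^2$.

We use the Kubo formula of Ref.~\cite{ziegler} at imaginary frequency $\omega=2i\eta$, which is the Kubo--Greenwood formula with level broadening $\eta$. In units of $2e^2/h$, with $G(z)=(H-z)^{-1}$ and $r_k$ measured from the site $0$,
\begin{equation}
\sigma_{kk}(\eta)=\eta^2\Big\langle\sum_\br r_k^2\,{\rm Tr}_2\big[G_{0\br}(i\eta)G_{\br0}(-i\eta)\big]\Big\rangle .
\end{equation}
The system is infinite, and the DC limit is $\eta\to0$. Let $\tau(A)=\langle A_{00}\rangle$ be the trace per site of a translation-covariant operator, and let $X_k$ be the position operator. From $[X_k,G]=-G[X_k,H]G$ and cyclicity of $\tau$ we get
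\begin{equation}
\sigma_{kk}(\eta)=2\eta^2\,\tau(RJ_k^\dagger\tilde RJ_k),\quad J_k=[X_k,D],\quad
R=(D^\dagger D+\eta^2)^{-1},\quad\tilde R=(DD^\dagger+\eta^2)^{-1}.
\label{kubo}
\end{equation}

It matters that $h_1$ takes both signs. Take the lattice version $h_1=\sqrt{-\nabla^2}\ge0$ of the choice in Ref.~\cite{ziegler}, with a box-distributed diagonal $h_3$. A unit vector with $\|D\psi\|\le E\le1$ has $(\psi,h_1\psi)\le E$. Hence $\|h_1\psi\|^2$ and $\|h_3\psi\|^2$ are $O(E)$. The integrated density of states of $|D|$ at $E$ is then bounded by that of $h_1+h_3^2$ at a constant multiple of $E$, which vanishes faster than any power \cite{grm}. Thus $\tau(R^2)$ stays bounded, and $\sigma_{kk}\le2\eta^2\|J_k\|^2\tau(R^2)\to0$. That model has no metal at zero energy for any disorder strength.

\section{Exact relation for the average two-particle Green's function}

We introduce a complex vector potential $\kappa\in\mathbb C^3$, as in Ref.~\cite{hn}:
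\begin{equation}
F_\eta(\kappa)=\tfrac12\,\tau\log(D_\kappa^\dagger D_\kappa+\eta^2),\qquad D_\kappa=e^{\kappa\cdot X}De^{-\kappa\cdot X}.
\end{equation}
$D_\kappa$ is bounded and entire in $\kappa$. Using $1-DRD^\dagger=\eta^2\tilde R$ we find, at $\kappa=0$,
\begin{equation}
2\,\partial_{\bar\kappa_k}\partial_{\kappa_k}F_\eta
=\tau(RJ_k^\dagger J_k)-\tau(RJ_k^\dagger DRD^\dagger J_k)=\eta^2\tau(RJ_k^\dagger\tilde RJ_k).
\label{psh}
\end{equation}
The imaginary part of $\kappa$ is a gauge transformation and drops out of $F_\eta$. Comparison with (\ref{kubo}) shows that $\sigma_{kk}(\eta)$ is the second derivative of $F_\eta$ with respect to real $\kappa_k$.

For real $\kappa=(\kappa_\perp,\kappa_3)$ the hopping in $D_\kappa$ is
\[
te^{\kappa_3+\kappa_\perp\cdot(x-y)}\phi_1(x-y)=te^{\kappa_3+a^2\kappa_\perp^2/2}\,\phi_1(x-y-a^2\kappa_\perp).
\]
The shear with $u=-a^2\kappa_\perp$ removes the shift of the argument. So $\kappa$ only rescales $t$. Writing $F_\eta(0)=f_\eta(s)$ with $s=\log t$, we have $F_\eta(\kappa)=f_\eta(s+\kappa_3+a^2\kappa_\perp^2/2)$. For every $\eta>0$ this gives
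\begin{equation}
\sigma_{11}(\eta)=\sigma_{22}(\eta)=a^2f_\eta'(s),\qquad \sigma_{33}(\eta)=f_\eta''(s).
\label{ward}
\end{equation}
Since conductivities are nonnegative, $f_\eta$ is nondecreasing and convex.

As $\eta\downarrow0$, $f_\eta$ decreases to $\log\Det D$, where $\Det A=\exp\tau\log|A|$ is the Fuglede--Kadison determinant. We use three published facts about operators in a von Neumann algebra with a finite trace. Here $\log_+=\max(\log,0)$.
\begin{itemize}
\item[(a)] $\Det$ is multiplicative, also for unbounded diagonal factors with integrable logarithm \cite{hs07}.
\item[(b)] A bounded $A$ has a Brown measure $\mu_A$, the probability measure with $\log\Det(A-z')=\int\log|z-z'|\,d\mu_A(z)$. It obeys $\int\log_+|z|\,d\mu_A\le\tau\log_+|A|$, and $\mu_{A^n}$ is its image under $z\to z^n$ \cite{brown}.
\item[(c)] The spectral distribution of $|A^n|^{1/n}$ converges weakly to the distribution of $|z|$ under $\mu_A$ \cite{hs09}.
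\end{itemize}
Let $T=M^{-1}B$ be the transfer operator. Then $\log\Det D=\langle\log M\rangle+\Phi$ with $\Phi=\log\Det(1-T)$. A gauge transformation multiplies $T$ by an arbitrary phase, and averaging over this phase gives
\begin{equation}
\Phi=\int\log_+|z|\,d\mu_T=\inf_n\frac1n\tau\log_+|T^n|=\lim_{n\to\infty}\frac1n\tau\log_+|T^n| .
\label{phi}
\end{equation}
Since $T\propto e^s$, $\Phi$ is a finite convex function of $s$. Its left and right derivatives are $\nu_-=\mu_T(|z|>1)$ and $\nu_+=\mu_T(|z|\ge1)$. They agree for all but countably many $s$, and we then write $\nu$. By (c), $\nu$ is the fraction of positive Lyapunov exponents of the transfer from layer to layer.

Derivatives of convergent convex functions converge wherever the limit is differentiable. The DC conductivity along the layers is therefore
\begin{equation}
\sigma\equiv\lim_{\eta\to0}\sigma_{11}(\eta)=a^2\nu .
\label{main}
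\end{equation}
At the exceptional $s$ all limit points lie in $[a^2\nu_-,a^2\nu_+]$. The bounds on $\sigma$ below hold for all limit points, so they need no exceptions. In particular $\sigma\le a^2$.

\section{Insulating regime}

Put $w_\br=t/M_\br$. For $\br=(x,n+\ell)$ and $\br'=(y,n)$ we have $(T^\ell)_{\br\br'}=w_\br Z(\br,\br')$, where
\begin{equation}
Z(\br,\br')=\sum_{x_1,\dots,x_{\ell-1}}\prod_{i=1}^{\ell}\phi_1(x_i-x_{i-1})\prod_{i=1}^{\ell-1}w_{(x_i,n+i)}
\equiv\phi_\ell(x-y)\,e^{Q}
\end{equation}
with $x_0=y$, $x_\ell=x$ and $x_i$ in layer $n+i$. This is the partition function of a directed polymer. We set $Z=0$ unless $\br$ lies above $\br'$. The variable $Q$ involves only the layers between the end points. By translation and shear its distribution depends only on $\ell$. We denote it by $Q_\ell$ and its mean by $q_\ell$.

Cutting the polymer at one layer and using Jensen's inequality and (\ref{ck}) gives $q_{\ell+\ell'}\ge q_\ell+q_{\ell'}+\langle\log w\rangle-\epsilon$. The free energy $\gamma=\lim q_\ell/\ell$ therefore exists and equals $\sup_\ell(q_\ell+\langle\log w\rangle-\epsilon)/\ell$. Averaging over an offset turns a sum over the layer into an integral, so $\langle e^{Q_\ell}\rangle=\langle w\rangle^{\ell-1}$. With $q_1=0$ we obtain
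\begin{equation}
\langle\log w\rangle-\epsilon\le\gamma\le\bar\gamma\equiv\log\langle w\rangle .
\label{gbounds}
\end{equation}

Since $\gamma-s$ does not depend on $t$, we regard $\Phi$ and $\nu_\pm$ as functions of $\gamma$. They are monotone, so we may assume $|\gamma|\le1$. From now on $c,C,K$ are positive constants that depend only on $W/m$, uniformly on compact subsets of $(0,1)$. A subscript $a$ allows dependence on $a$. By (\ref{gbounds}), $w$, $1/w$ and the probability density of $w$ are bounded by $C$.

By (\ref{ck}), replacing the gaps and the offset of one layer changes $Q_\ell$ by at most $C$. The bounded-difference inequality \cite{mcd} then gives, for real $\theta$,
\begin{equation}
\langle e^{\theta(Q_\ell-q_\ell)}\rangle\le e^{K\theta^2\ell}.
\label{conc}
\end{equation}
We also need the rate of convergence, for $\ell\ge2$:
\begin{equation}
\gamma\ell-C_a\sqrt{\ell\log\ell}\le q_\ell\le\gamma\ell+C .
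\label{rate}
\end{equation}
The upper bound follows from the supremum formula. For the lower bound we follow Ref.~\cite{cv}. Cut a polymer of length $N\ell$ into $N$ pieces and use $(\sum z_i)^\theta\le\sum z_i^\theta$ for $0<\theta\le1$. This gives $\langle Z^\theta\rangle\le(C\langle e^{\theta Q_\ell}\rangle\int\phi_\ell^\theta)^N$, where $\int\phi_\ell^\theta\le2\pi a^2\ell/\theta$. Jensen's inequality and $N\to\infty$ lead to
\[
\theta\gamma\ell\le\theta q_\ell+K\theta^2\ell+\log(Ca^2\ell/\theta),
\]
and we choose $\theta=\sqrt{(\log\ell)/\ell}$.

Now let $\gamma<0$ and $\theta=\min(1,|\gamma|/2K)$. Equations (\ref{conc}) and (\ref{rate}) give
\begin{equation}
\langle Z(\br,\br')^\theta\rangle\le C\phi_\ell(x-y)^\theta e^{-\theta|\gamma|\ell/2}.
\label{frac}
\end{equation}
On the other hand, (\ref{phi}) and concavity of the logarithm imply, for any $\gamma$,
\begin{equation}
0\le\Phi\le\frac1{2\ell}\Big\langle\log\Big(1+\sum_\br(T^\ell)_{\br0}^2\Big)\Big\rangle .
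\label{upper}
\end{equation}
The right side is at most $(\theta\ell)^{-1}\langle\sum_\br(T^\ell)_{\br0}^\theta\rangle$, which tends to zero by (\ref{frac}). Hence $\Phi=0$ for $\gamma\le0$, and
\begin{equation}
\sigma=0\qquad(\gamma<0).
\label{ins}
\end{equation}

The zero-energy Green's function is localized in this regime. The vector $\psi=\sum_\ell T^\ell M^{-1}\delta_0$ solves $D\psi=\delta_0$, and by (\ref{frac}) its $\theta$-th moment decays exponentially in all directions. Since $\Det D>0$, $D$ has no kernel. Therefore the off-diagonal block $RD^\dagger\delta_0$ of $G(i\eta)$ converges to $\psi$.

\section{Metallic regime}

For $\gamma>0$ we must show that a positive density of Lyapunov exponents is positive. We derive the following criterion. There is a constant $C_0$ such that, for $0<\gamma\le1$, the conditions
\begin{equation}
C_0\log(2a\ell)\le U\le\gamma\ell/4,\qquad \Prob(|Q_\ell-\gamma\ell|>U)\le\ell^{-5}
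\label{hyp}
\end{equation}
on an integer $\ell$ and a number $U$ imply
\begin{equation}
\sigma\ge\frac1{400\,\ell U}.
\label{crit}
\end{equation}
A large $C_0$ makes both $U$ and $\ell$ large. The proof bounds a minor of $T^n$ from below by placing many polymers side by side.

{\it Geometry.} Let $d=\lceil4a\sqrt{\ell U}\rceil$. We select the columns of sites with labels $j=d\,i$, where both components of $i\in\mathbb Z^2$ lie in $\{1,\dots,\ell\}$ modulo $2\ell$. They form cells of $\ell^2$ columns, and $|i-i'|\ge\ell$ for columns in different cells. An $L\times L$ square, with $L$ a multiple of $2\ell d$, contains $n_c=L^2/4d^2$ columns.

Let $n=N\ell$, and let $A$ be the $n_c\times n_c$ submatrix of $T^n$ that connects these columns from layer $0$ to layer $n$. The quantity $\tau\log_+|T^n|$ is the limit of $L^{-2}\langle{\rm Tr}\log_+|\cdot|\rangle$ for the submatrix of $T^n$ between the full squares. The corresponding statement for polynomials in $|T^n|^2$ follows from the Gaussian decay, and it extends by uniform approximation. A minor is bounded by the product of the singular values that exceed 1. Thus
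\begin{equation}
\tau\log_+|T^n|\ge\limsup_{L\to\infty}L^{-2}\langle\log|\det A|\rangle .
\label{minor}
\end{equation}

We divide the layers into $N$ slices of height $\ell$ and call the part of a cell in one slice a block. A block is good if $|Q-\gamma\ell|\le U$ for all $\ell^4$ pairs of a bottom and a top site of its columns. Otherwise it is bad, which has probability at most $1/\ell$.

{\it Pinning.} Fix a set $\cal B$ of blocks. Let $Y$ consist of the column sites in the layers $\ell,2\ell,\dots,N\ell$ and all column sites in the interior layers of the blocks in $\cal B$. We use the subscript $b$ for the column sites of layer $0$, $t$ for those of layer $n$, and $p$ for the rest of $Y$. Define
\[
{\cal Z}_Y=\begin{pmatrix}Z_{tb}&Z_{tp}\\ Z_{pb}&Z_{pp}\end{pmatrix}.
\]
We claim that $\det A$ is affine in each $w_\br$ with $\br\in Y$, and that the coefficient of $\prod_Yw_\br$ is $\pm\det{\cal Z}_Y$.

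To see this, let $Z^0$ be $Z$ with $w=0$ on the sites $p$. Sorting paths by their visits to these sites gives $Z_{tb}=Z^0_{tb}+Z^0_{tp}(w^{-1}-Z^0_{pp})^{-1}Z^0_{pb}$. Since $Z^0_{pp}$ is strictly triangular, the Schur complement formula yields
\[
\det A=\pm\prod_{\br\in Y}w_\br\;\det\begin{pmatrix}Z^0_{tb}&Z^0_{tp}\\ Z^0_{pb}&Z^0_{pp}-w^{-1}\end{pmatrix}.
\]
This is affine in each weight, with top coefficient $\pm\det{\cal Z}_Y^0$. Sorting by the last visit gives ${\cal Z}_Y={\cal Z}_Y^0+{\cal N}{\cal Z}_Y$ with $\cal N$ strictly triangular, so $\det{\cal Z}_Y=\det{\cal Z}^0_Y$. This proves the claim.

The bounded density of $w$ gives $\langle|\alpha w+\beta|^{-1/2}\rangle\le C|\alpha|^{-1/2}$ for fixed $\alpha,\beta$. Integrating over the weights in $Y$ one at a time, we find
\[
\big\langle C^{-|Y|}\,|\det{\cal Z}_Y/\det A|^{1/2}\big\rangle\le1
\]
for each fixed $\cal B$. There are $2^{n_cN/\ell^2}$ choices of $\cal B$. The inequality therefore holds for the random set of bad blocks, with this number on the right. For that set $\langle|Y|\rangle\le2n_cN$, and Jensen's inequality gives
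\begin{equation}
\langle\log|\det A|\rangle\ge\langle\log|\det{\cal Z}_Y|\rangle-Cn_cN .
\label{pin}
\end{equation}

{\it Diagonal dominance.} In an element $Z(\br,\br')$ of ${\cal Z}_Y$ we call $\br'$ the source and $\br$ the sink. Sources at the bottom and sinks at the top of a slice are assigned to that slice. Then ${\cal Z}_Y$ is block triangular, and its determinant factorizes over the slices. Within a slice we pair each source with the next sink in its column and call these elements diagonal.

Horizontal displacements differ from label differences by at most $\sqrt2$. With (\ref{ck}), for a height difference $p\le\ell$ and columns $i,i'$,
\begin{equation}
Z\le e^{C_1p}\phi_p(x-y),\qquad \phi_p(x-y)\le\phi_p(0)e^{-4U|i-i'|^2},
\label{offd}
\end{equation}
where $C_1>0$ is a constant. Within one column $\phi_p(x-y)\ge\phi_p(0)/e$.

Put $\Theta=2C_1+4$. Let $\chi$ be $\Theta$ times the height within the slice on bad blocks, and zero on good blocks. We multiply each element by $e^{\chi(\br')-\chi(\br)}$. This does not change the ratio of the determinant to the product of the diagonal elements. For a given source, the sum of the off-diagonal elements divided by the diagonal element has the following contributions.
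\begin{itemize}
\item In a bad block the diagonal element is at least $\phi_1(0)e^{-\Theta-1}$. The same column contributes at most $e^{\Theta+1}\sum_{p\ge2}e^{(C_1-\Theta)p}<1/10$. The other columns of the cell contribute at most $Ce^{-4U}$.
\item In a good block the diagonal element is at least $\phi_\ell(0)e^{\gamma\ell-U-1}$. The other columns of the cell contribute at most $Ce^{2U-4U}$.
\item In both cases the diagonal element is at least $\phi_1(0)e^{-\Theta-1}/\ell$. By (\ref{offd}), all other cells together contribute at most $C\ell^2e^{(C_1+\Theta)\ell}\sum_{|i|\ge\ell}e^{-4Ui^2}$.
\end{itemize}
For large $C_0$ the total is below $1/2$. The determinant of a diagonally dominant matrix is, in modulus, at least the product of the margins of dominance \cite{price}. Here it is thus at least the product of the halved diagonal elements.

A column of a good block therefore contributes at least $\gamma\ell-U-\log(4\pi ea^2\ell)$ to $\log|\det{\cal Z}_Y|$. A column of a bad block contributes at least $-\ell\log(4\pi ea^2)$. Averaging, and using (\ref{pin}) and (\ref{hyp}),
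\[
\langle\log|\det A|\rangle\ge n_cN\big[\tfrac12(\gamma\ell-U)-C\log(2a\ell)\big]\ge n_cN\gamma\ell/4 .
\]
Equations (\ref{phi}) and (\ref{minor}) now give $\Phi\ge\gamma/16d^2$. By convexity $\nu_-\ge\Phi/\gamma$, and $d\le5a\sqrt{\ell U}$. This proves (\ref{crit}).

By (\ref{conc}) and (\ref{rate}), the conditions (\ref{hyp}) hold with $U=C_a\sqrt{\ell\log\ell}$ and $\ell$ a large multiple of $\gamma^{-2}\log(2/\gamma)$. Hence
\begin{equation}
\sigma\ge\frac{c_a\gamma^3}{\log^2(2/\gamma)}\qquad(0<\gamma\le1).
\label{metal}
\end{equation}
By monotonicity the system is metallic for every $\gamma>0$.

\section{Critical behavior of the conductivity}

{\it Continuity.} We exclude a jump of $\sigma$ by a determinant bound, in the spirit of Ref.~\cite{cs}. Let $0<\gamma\le1/12$. The operator $T_-=e^{-2\gamma}T$ has free energy $-\gamma$. By (\ref{frac}), the vectors
\[
u=\sum_{\ell\ge0}T_-^\ell{\bf 1},\qquad v=\sum_{\ell\ge0}(T_-^\dagger)^\ell{\bf 1}
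\]
have entries $\ge1$ with integrable logarithm. They obey $T_-u\le u$ and $T_-^\dagger v\le v$. Define $\hat T=(v/u)^{1/2}\,T_-\,(u/v)^{1/2}$ and $P_{\br\br'}=(T_-)_{\br\br'}u_{\br'}/u_\br$. The row sums of $P$ are at most 1. For finitely supported $\psi=\sqrt{uv}\,g$ we have
\[
\|\hat T\psi\|^2=\sum_\br u_\br v_\br|(Pg)_\br|^2,\qquad \sum_\br u_\br v_\br(P|g|^2)_\br\le\|\psi\|^2 .
\]
Lagrange's identity bounds $(P|g|^2)_\br-|(Pg)_\br|^2$ from below by $P_{\br\br'}P_{\br\br''}|g_{\br'}-g_{\br''}|^2$, for any two distinct sites $\br',\br''$. In terms of labels we choose $\br=\br'+e_3$ and $\br''=\br'+e_1$. This gives
\[
1-\hat T^\dagger\hat T\ge\Lambda^\dagger\Lambda,\qquad\Lambda=\alpha-\beta S,\qquad
\alpha_{\br'}^2=(T_-)_{\br\br'}(T_-)_{\br\br''}\frac{v_\br u_{\br''}}{v_{\br'}u_\br},
\]
where $\alpha,\beta$ are diagonal and $S$ is the shift by $e_1$. In particular $\|\hat T\|\le1$.

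By stationarity $u$ and $v$ drop out of $\langle\log\alpha\rangle$, which is therefore at least $-C_a$. The function $\log\Det(\alpha-z\beta S)$ is subharmonic in $z$, by the computation in (\ref{psh}). By gauge invariance it depends only on $|z|$. Thus $\log\Det\Lambda\ge\langle\log\alpha\rangle$, and $\tau\log(1-\hat T^\dagger\hat T)\ge-C_a$. It follows that the singular values of $\hat T$ above $e^{-3\gamma}$ have density at most $C_a/\log(1/6\gamma)$.

By (a), $T_-$ and $\hat T$ have the same Brown measure. Then (b) gives
\[
\Phi(2\gamma)\le\tau\log_+(e^{3\gamma}|\hat T|)\le\frac{3\gamma\,C_a}{\log(1/6\gamma)}.
\]
Convexity gives $\nu_+(\gamma)\le\Phi(2\gamma)/\gamma$, so that
\begin{equation}
\sigma\le\frac{C_a}{\log(1/\gamma)}\qquad(0<\gamma\le1/12).
\label{cont}
\end{equation}
By monotonicity $\sigma$ also vanishes at $\gamma=0$.

{\it Linear regime.} Now let $a\ge a_0$ be large and $\ell\le\ell_*=\lfloor e^{c_0a^2}\rfloor$, with a small constant $c_0$. Then $\epsilon\ell\le1$. We fix the offsets, put both end points at $x=0$, and average $\tilde Z=e^{Q_\ell}/\langle w\rangle^{\ell-1}$ over the gaps. By (\ref{ck}), $1/e\le\langle\tilde Z\rangle\le e$.

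Let $g_2=\langle w^2\rangle/\langle w\rangle^2$, and let $\nabla$ be the gradient in the variables $\log w_\br$. In $\langle\tilde Z^2\rangle$ a pair of paths with $I$ common sites carries a factor $g_2^I$. In $\langle\tilde Z^2|\nabla\log\tilde Z|^2\rangle$ it carries $Ig_2^I$. Both factors are at most $(2g_2)^I$. We expand this over subsets of $j$ common sites, and use (\ref{ck}) and $\phi_p^2=\phi_{p/2}/4\pi a^2p$. Both averages are then bounded by
\[
e^{2\epsilon\ell}\sum_{j\ge0}\Big(\frac{g_2}{2\pi a^2}\Big)^j\sum_{p_0+\dots+p_j=\ell}\frac{\ell}{p_0\cdots p_j}
\le e^2\sum_{j\ge0}(j+1)\Big(\frac{g_2(1+\log\ell)}{2\pi a^2}\Big)^j\le4e^2 .
\]
The Paley--Zygmund and Markov inequalities show that, with probability at least $c$, both $\tilde Z\ge c$ and $|\nabla\log\tilde Z|\le C$.

We convert this into a tail bound as in Ref.~\cite{ctt}. For independent variables in intervals of bounded length and a convex set $\cal A$, Talagrand's inequality \cite{tal} states that $\Prob({\cal A})\,\Prob({\rm dist}(\cdot,{\cal A})\ge\rho)\le e^{-c\rho^2}$. To have finitely many variables, we confine the paths to a large box, which lowers $\tilde Z$ and preserves the estimates above. Since $\log\tilde Z$ is convex in $\log w$, the set ${\cal A}=\{\log\tilde Z\le-U\}$ is convex. It lies at distance at least $cU-C$ from the event just found. Thus $\Prob({\cal A})\le Ce^{-cU^2}$. With Markov's inequality for the upper tail,
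\begin{equation}
\Prob(|Q_\ell-\bar\gamma\ell|>U)\le Ce^{-U},\qquad\langle e^{2Q_\ell}\rangle\le Ce^{2\bar\gamma\ell}\qquad(\ell\le\ell_*).
\label{weak}
\end{equation}

In particular $q_{\ell_*}\ge\bar\gamma\ell_*-C$. Together with (\ref{gbounds}) and the upper bound in (\ref{rate}), this gives
\begin{equation}
0\le\bar\gamma-\gamma\le Ce^{-c_0a^2}.
\label{gap}
\end{equation}
We may therefore replace $\bar\gamma$ by $\gamma$ in (\ref{weak}).

Let $e^{-c_0a^2/2}\le\gamma\le1/2$. The conditions (\ref{hyp}) hold with $U=C\log(2a\ell)$ and $\ell$ a large multiple of $\gamma^{-1}\log(2a/\gamma)$. This $\ell$ is below $\ell_*$ if $a_0$ is large. In the other direction, (\ref{upper}) and (\ref{weak}) give $\Phi(2\gamma)\le Ce^{4\gamma\ell}/a^2\ell^2$, where we now take $\ell=\lceil1/\gamma\rceil$. Using (\ref{crit}) and $\nu_+\le\Phi(2\gamma)/\gamma$, we arrive at
\begin{equation}
\frac{c\,\gamma}{\log^2(2a/\gamma)}\le\sigma\le C\gamma\qquad(a\ge a_0,\ \ e^{-c_0a^2/2}\le\gamma\le1/2),
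\label{linear}
\end{equation}
with constants independent of $a$.

{\it Dependence on disorder.} Finally we fix $t$ and $\Delta>0$ and vary $W$. Write $M=m+W\xi$ with $\xi$ uniform in $[-1,1]$. Then $\log w$ is convex in $W$, and $Q_\ell$ is convex and increasing in $\log w$. So $\gamma(W)$ is convex, and it is even by the symmetry of $\xi$.

By (\ref{gbounds}), $\gamma(0)\le\log(t/m)<0$, while the lower bound on $\gamma$ tends to $\log(t/m)+1-\log2-\epsilon$ as $W\to m$. This is positive for all $a\ge1$ if $\Delta\le0.3\,t$. In that case $\gamma(W)$ has a unique zero $W_c\in(0,m)$. By convexity $\gamma$ lies between two positive multiples of $W-W_c$ just above it. For any $\Delta>0$ the same holds at large $a$, by (\ref{gap}). The phase boundary is then $\langle w\rangle=1$, that is,
\begin{equation}
\Delta=W_c\coth(W_c/t)-t ,
\label{pd}
\end{equation}
up to corrections that are exponentially small in $a^2$.

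\section{Discussion and conclusions}

For $a\ge1$ and $0<\Delta\le0.3\,t$, the DC conductivity along the layers vanishes for $W\le W_c$. It is finite and strictly positive for $W_c<W<m$, and it tends to zero as $W\downarrow W_c$. The disorder-induced continuous transition proposed in Ref.~\cite{ziegler} is thus realized in this model without approximation. The order parameter is the density $\nu$ of positive Lyapunov exponents, which replaces the self-consistent scattering rate. For large $a$, Eq.~(\ref{pd}) gives the phase boundary and Eq.~(\ref{linear}) gives the exponent 1, up to logarithms.

Conduction across the layers starts at the same point. Equation (\ref{ward}) implies the sum rule $a^2\int_{-\infty}^s\sigma_{33}\,ds'=\sigma_{11}$ for every $\eta$. In the DC limit the integrated weight of $\sigma_{33}$ is therefore zero for $\gamma\le0$ and positive for every $\gamma>0$. There is no phase that conducts only along the stacking direction. This does not contradict Ref.~\cite{xiao}, whose models lack the shear symmetry.

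We have not determined the exponent in the limit $\gamma\to0$ at fixed $a$. Equation (\ref{metal}) shows that it is at most 3. If $Q_\ell-\gamma\ell$ is of size $\ell^\beta$ in the sense of (\ref{hyp}), the criterion (\ref{crit}) improves this to $(1+\beta)/(1-\beta)$. This is also the value suggested by the scaling argument for lines in a random medium \cite{nl}. With the numerical Kardar--Parisi--Zhang value $\beta\approx0.24$ it is about $1.6$. We expect this to be the true asymptotic exponent, but have no proof.

The results concern the chiral point $E=0$ and the conductivity defined with a broadening $\eta\to0$. They give $\sigma_{33}$ only in integrated form, and make no statement about the spectral type at other energies. Equation (\ref{main}) requires Gaussian hopping and uniformly distributed offsets. Its derivation does not use the box distribution, and applies to any independent, identically distributed gaps $M_\br$ in a compact subset of $(0,\infty)$.

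\begin{thebibliography}{99}
\bibitem{rosenbaum} T.F. Rosenbaum, K. Andres, G.A. Thomas and R.N. Bhatt, Phys. Rev. Lett. {\bf 45}, 1723 (1980).
\bibitem{stupp} H. Stupp et al., Phys. Rev. Lett. {\bf 71}, 2634 (1993).
\bibitem{ziegler} K. Ziegler, {\it Metal-insulator transition in three-dimensional semiconductors}, arXiv:1303.2359.
\bibitem{am} M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).
\bibitem{openai} OpenAI, {\it Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three}, preprint (2026), github.com/openai/math.
\bibitem{gao} Y. Gao, {\it Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model}, arXiv:2612.44282.
\bibitem{xiao} Z. Xiao, K. Kawabata, X. Luo, T. Ohtsuki and R. Shindou, Phys. Rev. Lett. {\bf 131}, 056301 (2023), arXiv:2211.09999.
\bibitem{svbo} U. Schulz, J. Villain, E. Br\'ezin and H. Orland, J. Stat. Phys. {\bf 51}, 1 (1988); T. Hwa and D.S. Fisher, Phys. Rev. B {\bf 49}, 3136 (1994).
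\bibitem{grm} M. Gebert and C. Rojas-Molina, {\it Lifshitz tails for the fractional Anderson model}, arXiv:1910.02077.
\bibitem{hn} N. Hatano and D.R. Nelson, Phys. Rev. Lett. {\bf 77}, 570 (1996). For gauge arguments on the zero-energy conductivity with chiral disorder see also P.M. Ostrovsky, I.V. Gornyi and A.D. Mirlin, Phys. Rev. B {\bf 74}, 235443 (2006).
\bibitem{hs07} U. Haagerup and H. Schultz, Math. Scand. {\bf 100}, 209 (2007).
\bibitem{brown} L.G. Brown, in {\it Geometric Methods in Operator Algebras}, Pitman Res. Notes Math. {\bf 123}, 1 (1986).
\bibitem{hs09} U. Haagerup and H. Schultz, Publ. Math. IH\'ES {\bf 109}, 19 (2009). The theorem is stated for II$_1$ factors, into which the algebra of covariant operators embeds with its trace.
\bibitem{mcd} C. McDiarmid, in {\it Surveys in Combinatorics}, London Math. Soc. Lecture Notes {\bf 141}, 148 (1989).
\bibitem{cv} F. Comets and V. Vargas, ALEA {\bf 2}, 267 (2006).
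\bibitem{price} G.B. Price, Proc. Amer. Math. Soc. {\bf 2}, 497 (1951).
\bibitem{cs} W. Craig and B. Simon, Commun. Math. Phys. {\bf 90}, 207 (1983).
\bibitem{ctt} P. Carmona and Y. Hu, Probab. Theory Relat. Fields {\bf 124}, 431 (2002); F. Caravenna, F.L. Toninelli and N. Torri, Ann. Probab. {\bf 45}, 2154 (2017). The analog of (\ref{gap}) for lattice polymers is known, see H. Lacoin, Commun. Math. Phys. {\bf 294}, 471 (2010).
\bibitem{tal} M. Talagrand, Publ. Math. IH\'ES {\bf 81}, 73 (1995).
\bibitem{nl} T. Nattermann and R. Lipowsky, Phys. Rev. Lett. {\bf 61}, 2508 (1988).
\end{thebibliography}

\end{document}
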